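\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\begin{document}

\begin{center}
{\large\bf Spectral Gap and Volume-Law R\'enyi Entropies\\[4pt]
in U(1)-Symmetric Lattice Systems in Dimensions $D>1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
In every integer dimension $D\ge2$ we construct a finite-range, U(1)-symmetric
quantum spin system with a unique ground state and a uniform spectral gap,
whose R\'enyi entanglement entropy obeys a volume law for every index
$\alpha<1$. In the same ground state, the logarithmic negativity between two
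regions at a macroscopic distance is proportional to the volume, and Gaussian
concentration fails. The zero-temperature analogue of the McBryan--Spencer
estimate also fails as soon as one leaves the range of twists used by Koma.
The model has one arbitrarily weak impurity. Without the impurity it is
translation invariant in the bulk and has a product ground state. The results
extend to lattices of any fractal dimension $1<D<2$.

\section{Introduction}

At positive temperature, a continuous symmetry limits correlations in low
dimensions. McBryan and Spencer \cite{MS} made this quantitative by rotating
the spins through a position-dependent imaginary angle $\theta$. For small
gradients the price is at most $\exp[C{\cal D}(\theta)]$, where
${\cal D}(\theta)$ is the sum over bonds of the squared gradient of $\theta$.
See \cite{KT} for quantum systems.

Koma \cite{Koma} asked whether the method works at zero temperature when
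there is a spectral gap. The price is then the norm $\|G^{-1}PG\|$, where $P$
projects onto the ground state and $G$ is the imaginary rotation. He
controlled this norm by a many-body Combes--Thomas argument \cite{CT}, for
twists with ${\cal D}(\theta)$ below a fixed constant. This gave stretched
exponential decay in dimensions $D<2$. The unrestricted estimate
\begin{equation}\label{MSbound}
\|G^{-1}PG\|\le\exp[C{\cal D}(\theta)]
\end{equation}
would be the full counterpart of the bound of \cite{MS}.

Real-time methods show that a gap implies exponential decay of connected
correlations of bounded local observables in all dimensions
\cite{Hastings04,HK,NS}. The subject has since turned to stronger
consequences of a gap, above all the area law for entanglement \cite{ECP}.
For chains it was proved for the von Neumann entropy \cite{Hastings07}, and
then for the R\'enyi entropies of all positive indices \cite{AKLV,Huang}.
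The indices $\alpha<1$ are the ones which control the tail of the Schmidt
spectrum, and hence truncation errors of tensor networks \cite{VC}. In two
dimensions, the approximate ground-state projections of \cite{AKLV} were
extended to frustration-free systems with a gap in every subsystem
\cite{AAG}. A recent preprint \cite{OpenAI} proves the von Neumann area law
in two dimensions from the global gap alone. For sums of local observables,
macroscopic deviations in a gapped ground state are known to have probability
at most $\exp[-c\sqrt{\rm volume}]$ \cite{KAAV}. See also \cite{Anshu}.

These results raise a common question. Does a gap make the ground state
behave like a short-range correlated state even at the level of exponentially
small weights? In particular, does it imply (\ref{MSbound}), the R\'enyi area
law for some $\alpha<1$, decay of the entanglement negativity between distant
regions, or Gaussian concentration?

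We show that the answer to all four questions is negative in dimensions
$D>1$. One Hamiltonian serves for all of them, and the entropies are as large
as possible in order of magnitude. Together with \cite{OpenAI}, this shows
that $\alpha=1$ is the exact threshold for the area law on the square
lattice. We know of no earlier counterexample on a lattice with a uniform
gap.

Several ingredients come from earlier work. The rows of our model are
relatives of the colored Motzkin chain \cite{MovShor}, written in the style of
the space-time circuit Hamiltonians of \cite{GTV}. Such gapless chains are
known to have extensive R\'enyi entropies for $\alpha<1$ \cite{SK}. Our
switches are a branching version of the domain-wall clock \cite{KSV}. The new
point is that a macroscopic number of gapless chains can be placed inside a
gapped system and run in parallel, while the energy cost is paid only once.
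A counterexample to the von Neumann area law on graphs without lattice
geometry was given in \cite{AHLNSV} by a different mechanism.

Section~\ref{model} defines the model and states the results.
Section~\ref{proof} contains the proofs.

\section{Models and results}\label{model}

Let $D\ge2$ be an integer and
\[
\Lambda=\{-L+1,\dots,L\}\times\{1,\dots,L\}^{D-1}.
\]
We write a site as $z=(x,y)$, where $x$ is the first coordinate. The sites
with a fixed $y$ form a \emph{row}. There are $W=L^{D-1}$ rows and $n=2LW$
sites. Put $\Lambda_+=\{x\ge1\}$. Each site $z$ carries
\begin{itemize}
\item a two-level system $\eta_z\in\{0,1\}$, called a hole or a particle;
\item a spin one, whose third component $S_z$ takes the values $-1,0,1$;
\item $D+2$ two-level systems $(j,z)$, $j=1,\dots,D+2$, called
\emph{switches}.
\end{itemize}
A switch is on or off, and $j$ is its \emph{layer}. For a switch $v$, let
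$n_v$ project onto ``on'' and let $\sigma_v$ exchange ``on'' and ``off''.

The layers have directions $u_j=e_{j+1}$ for $j\le D-1$, and $u_D=e_1$,
$u_{D+1}=-e_1$, $u_{D+2}=e_1$. We write $v\to w$, and call $v$ a parent of
$w$ and $w$ a child of $v$, in the following cases:
\begin{align*}
(j,z)&\to(j,z+u_j)&&\text{whenever both sites lie in }\Lambda,\\
(j,z)&\to(j+1,z)&&\text{for }j\le D-1,\\
(D,z)&\to(D+1,z)&&\text{if }x=L,\\
(D+1,z)&\to(D+2,z)&&\text{if }x=-L+1.
\end{align*}
This directed graph has no cycles.

For the pair $(\eta_z,S_z)$, define the vector
$\omega=2^{-1/2}(\ket0+\ket1)\otimes\ket{S=0}$. For two spins, define
\[
\xi=2^{-1/2}(\ket{1,-1}+\ket{-1,1}),\qquad
K=\ket\xi\bra{0,0}+\ket{0,0}\bra\xi .
\]
On a bond $\{z,z+e_1\}$, let $F_z=\ket{01}\bra{10}+\ket{10}\bra{01}$ act on
the two variables $\eta$. Let $U_z$ exchange the two spins, let $K_z$ be $K$
acting on them, and put $g_z=n_{(D-1,z)}n_{(D+2,z)}$. Set
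$H_0=H_1+H_2+H_3+H_4$, where
\begin{align}
H_1&=\sum_v n_v\prod_{u\to v}(1-n_u),\\
H_2&=\sum_v\Big[1-\prod_{u\to v}(1-n_u)\Big]
\prod_{v\to w}(1-n_w)\,(1-\sigma_v),\\
H_3&=\sum_z(1-n_{(D+1,z)})\,\big(1-\ket\omega\bra\omega_z\big),\\
H_4&=\sum_{\{z,z+e_1\}\subset\Lambda}
\Big(F_z^2-F_z\big[(1-g_z)U_z+g_zK_z\big]\Big).
\end{align}
In words, $H_1$ charges one unit for each switch which is on while no parent
is on. The term $H_2$ flips a switch when some parent is on and all children
are off. The term $H_3$ pins a site to $\omega$ unless its switch in layer
$D+1$ is on. The term $H_4$ exchanges a particle and a hole. Their spins are
carried along if $g_z=0$. If $g_z=1$, a pair $\xi$ is created or destroyed
instead.

Our Hamiltonian is
\begin{equation}
H=H_0-\lambda\sigma_o,\qquad o=(1,(0,1,\dots,1)),\qquad 0<\lambda\le1/4 .
\end{equation}
Each term has norm at most $2$ and a support of diameter at most $2$. The
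terms of $H_0$ are translation invariant away from the boundary, and $H$
commutes with $\sum_zS_z$. Let $\Omega$ be the product state with all
switches off and $\omega$ at every site.

Below, $c$ and $C$ are positive constants which depend only on $D$. ``Large
$L$'' means larger than a number depending on $D$, on $\lambda$ and on the
parameter in the statement. Let $\psi$ be the normalized ground state of $H$
and $P=\ket\psi\bra\psi$. Let $\rho_A$ be the reduced state on
$A\subset\Lambda$, and
$S_\alpha=(1-\alpha)^{-1}\log\Tr\rho_{\Lambda_+}^\alpha$.

\begin{theorem}\label{renyi}
For every $L$, the ground state of $H$ is unique and the spectral gap is at
least $3/4$. For every $0\le\alpha<1$ and large $L$,
\begin{equation}
S_\alpha\ge c(1-\alpha)^3L^D .
\end{equation}
\end{theorem}

\noindent
{\bf Remark:} 1. The cut has only $L^{D-1}$ bonds. For $D=2$, the theorem of
\cite{OpenAI} bounds the von Neumann entropy of any unique gapped ground
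state of a finite-range Hamiltonian by a constant times the number of cut
bonds. The same then holds for all $\alpha\ge1$. We do not use that theorem
in any proof.

\noindent
2. The gap stays open as $\lambda$ decreases to $0$, where the ground state
is $\Omega$. Thus, in contrast to the von Neumann area law \cite{AMV}, the
area law for $\alpha<1$ is not a property of a gapped phase.
\medskip

The theorem also rules out the standard route to area laws \cite{AKLV,AAG},
even as a route to a subvolume law for general gapped systems.

\begin{corollary}\label{agsp}
Suppose that an operator $T$ satisfies $T\psi=T^*\psi=\psi$ and
$\|T(1-P)\|^2\le\delta$, and has operator Schmidt rank $\varrho$ between
$\Lambda_+$ and its complement. If $\varrho\delta\le1/2$ and $L$ is large,
then $\log\varrho\ge cL^D$.
\end{corollary}

Next consider the slabs $A=\{x\le-r\}$ and $B=\{x\ge r+1\}$, which are at
distance $2r+1$. Their logarithmic negativity \cite{VW} is
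$E_N=\log\|\rho_{A\cup B}^{T_B}\|_1$, where $T_B$ is the partial transpose.
Their R\'enyi mutual information is
$I_\beta=D_\beta(\rho_{A\cup B}\|\rho_A\otimes\rho_B)$, where
\[
D_\beta(\rho\|\sigma)=\frac1{\beta-1}\log\Tr
\big(\sigma^{\frac{1-\beta}{2\beta}}\rho\,
\sigma^{\frac{1-\beta}{2\beta}}\big)^\beta .
\]

\begin{theorem}\label{distant}
For large $L$ there is $r\ge cL$ such that $E_N\ge cL^D$. For every
$\beta>1$ there is $c_\beta>0$ such that, for large $L$ and some
$r\ge c_\beta L$, one has $I_\beta\ge c_\beta L^D$.
\end{theorem}

For a real function $\theta$ on $\Lambda$, put
$G=\exp\sum_z\theta_zS_z$ and
${\cal D}(\theta)=\sum(\theta_z-\theta_{z'})^2$, where the sum runs over
nearest-neighbor bonds.

\begin{theorem}\label{twist}
{\rm(a)} The bound {\rm(\ref{MSbound})} holds whenever
${\cal D}(\theta)\le c$.

\noindent
{\rm(b)} Let $\theta=a$ on $\Lambda_+$ and $\theta=0$ elsewhere. For every
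$a>0$ there is $c_a>0$ such that $\|G^{-1}PG\|\ge\exp[c_aL^D]$ for large $L$.

\noindent
{\rm(c)} Let $\theta_z=ax/L$ with $a\ge C$. Then
$\|G^{-1}PG\|\ge\exp[cL^D]$ for large $L$.
\end{theorem}

\noindent
{\bf Remark:} Part (a) is the regime of \cite{Koma} and is included for
comparison. In (b), the gradient is arbitrarily small and
${\cal D}(\theta)=a^2L^{D-1}$, so (\ref{MSbound}) is false. In (c) with
$D=2$, one has ${\cal D}(\theta)\le2a^2$. The norm is then bounded for small
$a$ and exponentially large in the volume for large $a$. So the restriction
in (a) is optimal up to the value of the constant.

\begin{theorem}\label{deviation}
Let $N=\sum_zn_{(D+1,z)}$, a sum of $n$ single-site projections. In the
state $\psi$, for large $L$,
\[
{\rm Prob}(N=0)\ge3/4,\qquad
{\rm Prob}(N=n)\ge\exp[-CL^{D-1/2}\log L].
\]
\end{theorem}

Thus a deviation of $3n/4$ or more from the mean has probability $e^{-o(n)}$.

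Finally we consider the lattices of \cite{Koma}. These are graphs in which
every sphere of radius $r\ge1$ contains at most $C_0r^{D-1}$ sites.

\begin{theorem}\label{fractal}
Let $1<D<2$. There are such graphs, with $C_0$ independent of $L$, with at
most $3L^2$ sites and with $L$ bonds between $\Lambda_+$ and its complement,
on which a version of the model has the following property. All the
statements above hold with $n=2L^2$, with $L^D$ replaced by $L^2$, and with
the exponent $D-1/2$ replaced by $\max\{3/2,\,3-D\}$.
\end{theorem}

\noindent
{\bf Remark:} These effects come from a component of $\psi$ with a very small
norm. They are consistent with exponential clustering, and they do not decide
the von Neumann area law for $D\ge3$. We do not know whether they can occur
in a translation invariant model without an impurity.

\section{Proof of the main theorems}\label{proof}

We first describe the idea. The impurity turns on the switch $o$, which costs
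one unit of energy. At no further cost in energy, a tree of switches can then
grow from $o$ and release all the rows from their pinning. In imaginary time,
each released row performs a symmetric exclusion process, and every particle
which crosses the cut creates an entangled pair.

In a time $\tau$, a row creates $k$ pairs with a probability of roughly
$\exp[-Ck^2/\sqrt\tau]$. The weight $e^{-\tau}$ for waiting is paid once for
all $W$ rows. The cost $C(\tau+Wk^2/\sqrt\tau)$ is therefore a small fraction
of the entanglement $kW\log2$ when $k\ll\sqrt\tau\ll W$, with suitable fixed
ratios. This allows $k$ of order $L$ once $W\ge L$. All matrix elements
involved have the same sign, so this contribution cannot be cancelled.

We use the product basis labelled by the switches, the $\eta_z$ and the
$S_z$. The symbol $\succeq$ denotes an entrywise inequality between vectors
or matrices in this basis. Let $E$ be the ground-state energy of $H$.

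\begin{lemma}\label{gap}
The ground state is unique, the gap is at least $3/4$, and
$-\lambda\le E<0$. The phase of $\psi$ can be chosen so that
\[
\langle\Omega,\psi\rangle\ge\sqrt3/2,\qquad\psi\succeq\Omega/(5n).
\]
\end{lemma}

\begin{proof}
Every term of $H_0$ is nonnegative and annihilates $\Omega$. The parent graph
has no cycles, so $H_1\ge1$ unless all switches are off. When they are all
off, $H_3\ge1-\ket\Omega\bra\Omega$. Both operators are diagonal in the
switches. Hence
\[
H_0\ge1-\ket\Omega\bra\Omega .
\]
The second eigenvalue of $H$ is therefore at least $1-\lambda$, and
$-\lambda\le E\le\langle\Omega,H\Omega\rangle=0$. Since $H\Omega\ne0$, we
have $E<0$. Moreover,
$1-|\langle\Omega,\psi\rangle|^2\le\langle\psi,H_0\psi\rangle\le
E+\lambda\le1/4$.

The off-diagonal entries of $H_0$ and of $-\lambda\sigma_o$ are nonpositive.
Consequently $e^{-tH}\succeq e^{-tH_0}\succeq0$, and we may take
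$\psi\succeq0$.

Consider the invariant subspace of $H_0$ in which all switches are off and
all $S_z=0$. There, $-H_0$ generates the following Markov process. The values
of $\eta$ are exchanged across each bond of a row at rate one, and each value
is replaced by a fair random bit at rate one. Follow the $n$ values as they
are exchanged. By the time $t=\log(2n)$, all of them have been replaced with
probability at least $1/2$. On this event the configuration is uniform. Thus
$e^{-tH_0}\succeq\frac12\ket\Omega\bra\Omega$, and
\[
\psi=e^{tE}e^{-tH}\psi\succeq
\tfrac12(2n)^{-\lambda}\langle\Omega,\psi\rangle\,\Omega
\succeq\Omega/(5n).\qedhere
\]
\end{proof}

The eigenvalue equation reads $\psi=\lambda(H_0-E)^{-1}\sigma_o\psi$. The
lemma therefore gives
\begin{equation}\label{start}
\psi\succeq\frac\lambda{5n}\int_0^\infty
e^{-\lambda t}\,e^{-tH_0}\sigma_o\Omega\,dt .
\end{equation}

We next study a single released row. Let $h$ be the part of $H_4$ in this
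row, with $g_z=1$ on the bond from $x=0$ to $x=1$ and $g_z=0$ on all other
bonds. For $\eta\in\{0,1\}^{2L}$ and an integer $k\ge0$, define $\ket{\eta;k}$
as follows. For $j=1,\dots,k$, take the $j$-th hole to the left of the cut
and the $j$-th particle to the right of the cut, counting from the cut. Put
their two spins in the state $\xi$. Put all other spins in the state $0$. For
$k<0$, use $|k|$ pairs and interchange the roles of particles and holes. We
consider only those $(\eta,k)$ for which the required particles and holes
exist. These vectors are orthonormal and have nonnegative entries.

\begin{lemma}\label{row}
There is a constant $0<c_1\le1$ with the following property. Let $\tau$ be
sufficiently large, $\tau\le t\le L^2$ and $m=c_1\sqrt\tau$. Then
\[
e^{-th}\omega^{\otimes2L}=\sum_{\eta,k}a_t(\eta,k)\ket{\eta;k}
\]
with $a_t\ge0$, and for every integer $0\le k\le m$,
\begin{equation}\label{mass}
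2^{-L}\sum_\eta a_t(\eta,k)\ge\frac{e^{-2k^2/m}}{3L^2}.
\end{equation}
\end{lemma}

\begin{proof}
An exchange away from the cut carries the spins along. It preserves the order
of the particles and the order of the holes on each side. It therefore maps
$\ket{\eta;k}$ to $\ket{\eta';k}$, where $\eta'$ is the exchanged
configuration.

Now consider the central bond, and let $k\ge0$. If $(\eta_0,\eta_1)=(1,0)$,
both spins are $0$. The operator $K$ creates a new innermost pair, and the
result is $\ket{\eta';k+1}$. If $(\eta_0,\eta_1)=(0,1)$ and $k\ge1$, the two
spins form the innermost pair. The operator $K$ destroys it, and the result
is $\ket{\eta';k-1}$. The remaining cases follow by interchanging particles
and holes.

So, on the span of these vectors, $-h$ is the generator of the symmetric
exclusion process with rate one per bond, together with its net current $J_t$
across the cut. Since $\omega^{\otimes2L}=2^{-L}\sum_\eta\ket{\eta;0}$, the
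left side of (\ref{mass}) equals ${\rm Prob}(J_t=k)$ for a uniformly random
initial configuration.

We use the stirring construction \cite{Liggett}. Place a label at each site,
and exchange neighboring labels at rate one. Each label carries an
independent fair bit. Let $M$ be the number of labels which start in the left
half and are in the right half at time $t$. Equally many labels have made the
opposite passage. Given the stirring, $J_t+M$ is thus binomial with
parameters $2M$ and $1/2$.

A single label moves as a simple random walk $x+Y_t$ on $\mathbb Z$, with
rate one in each direction, folded by the reflections about $L+\frac12$ and
$-L+\frac12$. By the central limit theorem,
${\rm Prob}(\sqrt t\le Y_t\le2\sqrt t)\ge c_0>0$ for large $t$. On this
event, a label starting at $-\sqrt t/2<x\le0$ has $1\le x+Y_t\le2L$, and so
ends in the right half. Hence $\mathbb EM\ge c_0\sqrt t/2\ge2m$, with
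$c_1=c_0/4$. Since $M\le L$, we get ${\rm Prob}(M\ge m)\ge m/L\ge1/L$.

Finally, for $0\le k\le m\le M\le L$,
\[
4^{-M}\binom{2M}{M+k}\ge\frac{e^{-2k^2/M}}{2M+1}\ge\frac{e^{-2k^2/m}}{3L}.
\]
This is the entropy bound for binomial coefficients, together with the fact
that the relative entropy of a coin with bias $\frac12+u$ from a fair coin is
at most $4u^2$.
\end{proof}

We turn to the switches. The operator $-H_2$ generates a Markov process in
which every allowed flip occurs at rate one. Start it with only $o$ on.

The descendants of $o$ form a tree, since each of them has exactly one parent
among $o$ and its descendants. The part of this tree in the layers $j\le D-1$
will be called the \emph{trunk}. It has at most $(D-1)W$ switches, and its
layer $D-1$ covers exactly the plane $x=0$. In each row a path of $5L+1$
switches is attached to the trunk. We call it a \emph{branch}. It runs in
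layer $D$ from $x=0$ to $x=L$, in layer $D+1$ back to $x=-L+1$, and in layer
$D+2$ to $x=L$.

At all times, the switches which are on form a subtree containing $o$. Hence
$H_1=1$. Let $p_y$ be the number of switches which are on in the branch of
the row $y$, and put $\ell=4L+1$. There are two cases for the part of
$H_3+H_4$ in this row.
\begin{itemize}
\item If $p_y<\ell$, all $g_z$ vanish in the row, and this part annihilates
$\omega^{\otimes2L}$.
\item If $p_y\ge\ell$, the whole row is unpinned and $g_z=1$ exactly at
$x=0$. This part then equals $h$.
\end{itemize}

\begin{lemma}\label{switch}
Let $L$ be large and $6L^{3/2}\le t\le L^2/4$. Let ${\cal G}_t$ be the event
that every $p_y$ first reaches $\ell$ at a time $t_y\le6L^{3/2}$, and stays
at least $\ell$ throughout $[t_y,t]$. Then
\[
{\rm Prob}({\cal G}_t)\ge\exp[-CW\sqrt L\log L].
\]
\end{lemma}

\begin{proof}
Put $b=\lceil\sqrt L\rceil$. We require that during $[0,1]$ the trunk and the
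first $b$ switches of each branch are turned on in a prescribed admissible
order, with no other flips. This takes $q\le(D-1+b)W$ flips. A switch has at
most two children, so the total jump rate along this path is at most
$3(q+1)$. The probability is at least
\[
e^{-3(q+1)}/q!\ge\exp[-CW\sqrt L\log L].
\]

From then on, the trunk cannot change as long as all $p_y\ge1$, because each
of its switches has a child which is on. Until one of them hits $0$, the
$p_y$ are independent simple random walks with rate one in each direction,
reflected at $5L+1$. Consider one of them.

By the invariance principle, a free walk satisfies $Y_L\ge b$ and
$\min_{s\le L}Y_s>-b$ with a probability at least some constant $c_2>0$.
Repeat this on $5b$ successive intervals of length $L$. With probability at
least $c_2^{5b}$, the walk $p_y$ reaches $\ell$ without hitting $0$, no later
than the time $1+5bL\le6L^{3/2}$.

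From $\ell$, it reaches $5L+1$ before $\ell-1$ with probability $1/(L+2)$.
From $5L+1$, it stays at least $\ell$ for a further time $L^2/4$ with
probability at least $1/2$, by folding and Kolmogorov's maximal inequality.
The product of these three bounds is at least $e^{-C\sqrt L}$ for each of the
$W$ branches.
\end{proof}

Call $\chi$ a \emph{$k$-pair vector} if it is a linear combination, with
nonnegative coefficients, of vectors
\begin{equation}\label{kpair}
\ket{(p_y)_y}\otimes\bigotimes_y\ket{\eta_y;k},\qquad\ell\le p_y\le5L+1 .
\end{equation}
Here $\ket{(p_y)_y}$ is the switch configuration with the whole trunk on and
with the given branch lengths. The next lemma is the main estimate.

\begin{lemma}\label{key}
Let $L$ be large, $6L^{3/2}\le\tau\le L^2/9$ and $m=c_1\sqrt\tau$. For every
integer $0\le k\le m$ there is a $k$-pair vector $\chi$ with $\psi\succeq\chi$
and
\begin{equation}\label{keybound}
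\|\chi\|^2\ge\exp\big[-5\tau-4Wk^2/m-CW\sqrt L\log L\big].
\end{equation}
\end{lemma}

\begin{proof}
Take $t\in[2\tau,2\tau+1]$. The operator $H_1+H_3+H_4$ is diagonal in the
switches. The Feynman--Kac formula thus writes $e^{-tH_0}\sigma_o\Omega$ as
an expectation, over paths of the switch process, of time-ordered
exponentials acting on the variables $(\eta,S)$. Each path contributes a
vector with nonnegative entries. Keeping only the paths in ${\cal G}_t$, and
using the two cases described before Lemma~\ref{switch}, we obtain
\[
e^{-tH_0}\sigma_o\Omega\succeq e^{-t}\,\mathbb E\Big[1_{{\cal G}_t}\,
\ket{(p_y(t))_y}\otimes\bigotimes_ye^{-(t-t_y)h}\omega^{\otimes2L}\Big].
\]
Here $\tau\le t-t_y\le L^2$, so Lemma~\ref{row} applies to each row. Keep
only the terms with current $k$ in every row. Insert the result into
(\ref{start}) and integrate over $[2\tau,2\tau+1]$. This gives a $k$-pair
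vector $\chi\preceq\psi$. By Lemmas~\ref{row} and \ref{switch}, the sum of
its coefficients is at least
\[
\frac\lambda{5n}\,e^{-(1+\lambda)(2\tau+1)}\,e^{-CW\sqrt L\log L}
\Big(\frac{2^Le^{-2k^2/m}}{3L^2}\Big)^W .
\]
There are at most $[(L+1)2^{2L}]^W$ vectors (\ref{kpair}), and they are
orthonormal. The Schwarz inequality now gives (\ref{keybound}).
\end{proof}

Given $0<\varepsilon\le1$, choose
\[
\sqrt\tau=c_1\varepsilon^2L/240,\qquad k=\lfloor\varepsilon m/12\rfloor .
\]
Then $4Wk^2/m\le\varepsilon kW/3$. Since $W\ge L$, we also have
$5\tau\le\varepsilon^2mW/48\le\varepsilon kW/3$ for large $L$. The last term
in (\ref{keybound}) is $o(kW)$. We conclude that for large $L$ there is a
$k$-pair vector with
\begin{equation}\label{cheap}
\psi\succeq\chi,\qquad\|\chi\|^2\ge e^{-\varepsilon kW},\qquad
k\ge c\varepsilon^3L .
\end{equation}

Two consequences of $\psi\succeq\chi\succeq0$ will be used:
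\begin{equation}\label{positive}
\langle\chi,\psi\rangle\ge\|\chi\|^2,\qquad
\langle\psi,O\psi\rangle\ge\langle\chi,O\chi\rangle
\quad\text{whenever }O\succeq0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{renyi}]
The gap was obtained in Lemma~\ref{gap}. Since $S_\alpha$ is nonincreasing in
$\alpha$, we may assume $1/2\le\alpha<1$. Take
$\varepsilon=(1-\alpha)/3$ in (\ref{cheap}), and put $R=2^{kW}$.

In (\ref{kpair}), the locations of the paired spins on each side of the cut
are determined by the values of $\eta$ on that side. Hence, up to an isometry
on each side, $\Phi=\chi/\|\chi\|$ is the tensor product of a unit vector and
a maximally entangled state of rank $R$. Its Schmidt coefficients are of the
form $\mu_i/\sqrt R$, each repeated $R$ times, with $\sum_i\mu_i^2=1$.

Regard vectors as matrices between the two sides. Let $p=2\alpha$, and let
$p'\in(2,\infty]$ be the conjugate exponent. The Schatten norm of $\Phi$
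satisfies $\|\Phi\|_{p'}\le R^{1/p'-1/2}=R^{1/2-1/p}$. By (\ref{positive})
and H\"older's inequality,
\[
\|\chi\|\le\langle\Phi,\psi\rangle\le\|\psi\|_p\,R^{1/2-1/p}.
\]
Therefore
$\Tr\rho_{\Lambda_+}^\alpha=\|\psi\|_p^p\ge\|\chi\|^{2\alpha}R^{1-\alpha}$,
and
\[
S_\alpha\ge kW(\log2-1/3)\ge c(1-\alpha)^3L^D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{agsp}]
Let $s_1\ge s_2\ge\cdots$ be the Schmidt coefficients of $\psi$. Since
$\Omega$ is a product state, $T^j\Omega/\langle\psi,\Omega\rangle$ has
Schmidt rank at most $\varrho^j$. By Lemma~\ref{gap}, its squared distance
from $\psi$ is at most $\delta^j$. So $\sum_{i>\varrho^j}s_i^2\le\delta^j$.
The Schwarz inequality on each block $\varrho^j<i\le\varrho^{j+1}$ gives
\[
\sum_is_i\le1+\sum_{j\ge0}(\varrho^{j+1}\delta^j)^{1/2}\le5\sqrt\varrho .
\]
Hence $\log\varrho\ge S_{1/2}-2\log5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{distant}]
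Take $\chi$ from (\ref{cheap}), and put $r=\lfloor k/2\rfloor$ and $k'=k-r$.
The $j$-th pair from the cut has one end in $x\le1-j$ and the other in
$x\ge j$. So the outermost $k'$ pairs of each row have one end in $A$ and the
other in $B$.

Define a projection $O$ on $A\cup B$ as follows. Decompose the space
according to the sets of sites with nonzero spin in $A$ and in $B$. Let $O$
vanish unless both sets have at least $k'$ sites in every row. Otherwise, in
each row and for $j=1,\dots,k'$, project the $j$-th leftmost and the $j$-th
rightmost nonzero spins onto $\xi$.

Then $O\succeq0$ and $O\chi=\chi$. By (\ref{positive}),
\[
\Tr\rho_{A\cup B}O\ge e^{-\varepsilon kW}.
\]
The partial transpose preserves the above decomposition, and the partial
transpose of $\ket\xi\bra\xi$ has norm $1/2$. Thus
$\|O^{T_B}\|\le2^{-k'W}$. From
$\Tr\rho_{A\cup B}O=\Tr\rho_{A\cup B}^{T_B}O^{T_B}$ we get
\[
E_N\ge kW\big(\tfrac12\log2-\varepsilon\big).
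\]
The choice $\varepsilon=1/4$ proves the first claim.

Likewise $\Tr(\rho_A\otimes\rho_B)O\le2^{-k'W}$. For $\beta>1$, the
divergence $D_\beta$ does not increase under quantum channels \cite{FL}.
Applying this to the measurement $\{O,1-O\}$ gives
\[
I_\beta\ge kW\Big(\frac12\log2-\frac{\beta\varepsilon}{\beta-1}\Big).
\]
Choose $\varepsilon=(\beta-1)/(4\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twist}]
Put $Q=\sum_z\theta_zS_z$ and $Z(s)=\langle\psi,e^{sQ}\psi\rangle$. Since $P$
has rank one,
\[
\|G^{-1}PG\|=\sqrt{Z(2)Z(-2)} .
\]

(a) We use the iteration of Aida and Stroock \cite{AS}. Let $|s|\le2$ and
${\cal D}={\cal D}(\theta)\le1$. Only the terms of $H_4$ fail to commute with
$Q$, and each of them conserves the sum of its two spins. So the hermitian
part of $e^{sQ/2}He^{-sQ/2}$ differs from $H$ by at most $Cs^2{\cal D}$ in
norm. The vector $\phi=e^{sQ/2}\psi$ is an eigenvector of
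$e^{sQ/2}He^{-sQ/2}$ with eigenvalue $E$. With the gap, this yields
\[
\tfrac34\big[Z(s)-Z(s/2)^2\big]\le\langle\phi,(H-E)\phi\rangle
\le Cs^2{\cal D}\,Z(s).
\]
For small ${\cal D}$ it follows that $Z(s)\le Z(s/2)^2e^{Cs^2{\cal D}}$.
Iteration gives $Z(s)\le\exp[s\langle\psi,Q\psi\rangle+2Cs^2{\cal D}]$, which
proves (a).

(b), (c) Here $\theta$ is a nondecreasing function $\theta(x)$ of $x$ alone.
The operator $e^{\pm2Q}$ is diagonal and positive. A pair $\xi$ located at
$x$ and $x'$ contributes the factor $\cosh[2(\theta(x')-\theta(x))]$ to its
expectation. By (\ref{cheap}) and (\ref{positive}),
\[
Z(\pm2)\ge e^{-\varepsilon kW}
\prod_{j=1}^k\big(\cosh[2(\theta(j)-\theta(1-j))]\big)^W .
\]
For (b), take $\varepsilon=\min\{1,\frac12\log\cosh2a\}$. For (c), take
$\varepsilon=1$, so that $k\ge cL$. At least $k/2$ of the indices $j$ satisfy
$\theta(j)-\theta(1-j)\ge ak/L\ge ca$. If $a$ is so large that
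$\log\cosh(2ca)\ge4$, we get $Z(\pm2)\ge e^{kW}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deviation}]
The first bound follows from $N\Omega=0$ and Lemma~\ref{gap}. Every $k$-pair
vector satisfies $N\chi=n\chi$. Hence ${\rm Prob}(N=n)\ge\|\chi\|^2$. Apply
Lemma~\ref{key} with $k=0$ and $\tau=6L^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fractal}]
Put $d=\lceil L^{2-D}\rceil$. Take the comb in $\mathbb Z^2$ which consists
of the column $\{(0,y):1\le y\le1+(L-1)d\}$ and the $W=L$ rows
$\{(x,y):-L<x\le L\}$ with $y=1,1+d,\dots,1+(L-1)d$. Its bonds are those
along the column and those along the rows.

A sphere of radius $r$ meets the column, and each row, in at most two points.
It meets at most $C(1+\min\{r,2L\}/d)$ rows. This number is at most
$C_0r^{D-1}$, because $d\ge L^{2-D}$.

Use the Hamiltonian with four layers, that is, the one defined for the square
lattice. Keep the switches of layer $1$ only on the column, and all other
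variables only on the rows. Switches which are absent count as off. The
observable $N$ refers to layer $3$, and $\theta$ is given by the same
formulas.

The trunk is now the column. Its last switch lies on a row, so the trunk is
again frozen when all $p_y\ge1$. The only change in the proofs is the number
of flips in the first step of Lemma~\ref{switch}, which becomes at most
$(d+b)L$. The error term $CW\sqrt L\log L$ in Lemmas~\ref{switch} and
\ref{key} is therefore replaced by $C(L^{3/2}+L^{3-D})\log L$. This is
$o(L^2)$ because $D>1$. Thus (\ref{cheap}) holds with $W=L$, and the
remaining arguments apply unchanged.
\end{proof}

\end{document}
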